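\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Utor}{U_{q}(\mathfrak{g}_{\mathrm{tor}})}
\newcommand{\Oaff}{\widehat{\mathcal{O}}_{\mathrm{int}}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

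\begin{document}

\title{Ideals, simplicity and faithful representations \\ for quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-sided ideals of quantum toroidal algebras $\Utor$ in all untwisted types other than $A_1^{(1)}$. We show that the centre is generated by the two levels $C^{\pm1}$ and $k_\delta^{\pm1}$, and that the quotient in which these take values $(c,\kappa)$ is simple unless $c,\kappa\in\{\pm1\}$. The vertical level is handled by a reduction to rank one. Laurie's anti-involution $\psi$ then carries the result over to the horizontal level.

It follows that every non-trivial irreducible module in the category $\Oaff$ is faithful modulo its central character. We also prove that quantum affine algebras are simple at every level $c\neq\pm1$, and find all prime ideals of the quantum affinizations of simply laced indefinite type. This determines the kernel of Nakajima's homomorphism for every connected non-Dynkin graph without loops or multiple edges, and every non-zero framing.
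\end{abstract}

\tableofcontents

\section{Introduction}

Quantum toroidal algebras $\Utor$ first appeared in work of Ginzburg--Kapranov--Vasserot \cite{GKV95}, and most of what is known about them has been learned from their modules. These include vertex representations \cite{Sa98}, the category $\Oaff$ of integrable representations \cite{H05}, and Nakajima's modules in the equivariant $K$-theory of quiver varieties \cite{Na01}. How much of the algebra is visible in any one of them? More generally, what are the two-sided ideals of $\Utor$?

Quantum groups of finite type have a large and well-understood primitive spectrum \cite{J95}. Infinite dimensional Lie algebras can behave quite differently. Chari \cite{C85} proved that annihilators of Verma modules for affine Lie algebras are centrally generated. Following work of Iyudu--Sierra \cite{IS20} on the Virasoro algebra, Biswal--Sierra \cite{BS25} showed that the enveloping algebra of an affine Lie algebra becomes \emph{simple} at any non-zero level.

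Much less is known on the quantum toroidal side. Xia \cite{X19} ruled out non-trivial finite dimensional simple modules. In simply laced types, Varagnolo--Vasserot \cite{VV22} and Negu\c{t} \cite{Ne22} embedded the positive half into a $K$-theoretic Hall algebra and a shuffle algebra. These results do not determine the annihilator of an integrable module, and we are not aware of a published description of the ideals even for quantum affine algebras at non-zero level.

The classical picture is of limited help. Toroidal Lie algebras have infinite dimensional centres, so fixing two levels never produces a simple quotient of their enveloping algebras. Moreover the method of \cite{BS25} rests on commutators lowering the PBW degree, which fails for the quantum relations. Our main result is that quantization removes almost all ideals. Write $C$ and $k_\delta$ for the vertical and horizontal central elements of $\Utor$.

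\begin{introthm}
Let $\mathfrak g$ be a simple Lie algebra of rank at least two. The centre of $\Utor$ is the Laurent polynomial ring in $C$ and $k_\delta$. The quotient $\Utor/(C-c,\,k_\delta-\kappa)$ is simple if and only if $(c,\kappa)\notin\{\pm1\}^2$.
\end{introthm}

\begin{introcor}
\begin{itemize}
\item A prime ideal of $\Utor$ is centrally generated unless it contains both $C^2-1$ and $k_\delta^2-1$.
\item The annihilator of any non-trivial irreducible module of type $1$ in $\Oaff$ is $(C-1,\,k_\delta-q^{\ell})$ for some $\ell>0$.
\end{itemize}
\end{introcor}

The proof has two halves. The first is vertical, and applies to quantum affinizations of finite, affine and simply laced types. We use Heisenberg generators of large degree to split an element of an ideal along the loop triangular decomposition. We then replace ordinary commutators by ones whose coefficients are symmetric Laurent polynomials.

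\begin{introthm}
\begin{itemize}
\item Every non-zero ideal of a central quotient meets the subalgebra $\langle x^+_{j,m}\mid m\in\Zbb\rangle$ non-trivially, for each vertex $j$.
\item Every central quotient with $C\neq\pm1$ is simple. In particular, this holds for all untwisted quantum affine algebras.
\end{itemize}
\end{introthm}

The second statement says nothing about $\Oaff$, where $C=1$ and the Heisenberg generators commute. For this we borrow the central idea of Laurie \cite{La25}. There, the Drinfeld coproduct fails on $\Oaff$ because it is infinite in the vertical direction, and the problem is solved by conjugating with an anti-involution $\psi$ that exchanges the two directions. We apply $\psi$ to ideals instead. This turns the level $(1,q^\ell)$ into $(q^{-\ell},1)$, where the vertical argument works.

The toroidal theorem has consequences beyond affine type, since any ideal can be pushed into a toroidal subalgebra by the reduction to rank one.

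\begin{introthm}
In simply laced indefinite types, every non-zero ideal of a central quotient contains all generators $x^\pm_{i,m}$. The prime ideals of the quantum affinization are those generated by primes of the centre, together with $2^{|I|+1}$ ideals of codimension one, where $I$ is the set of vertices.
\end{introthm}

\begin{introcor}
For a connected non-Dynkin graph without loops or multiple edges, and any single non-zero framing, the kernel of Nakajima's homomorphism is centrally generated.
\end{introcor}

\subsection{Future directions}

We do not classify the ideals of $\Utor$ at the four levels $(\pm1,\pm1)$. There we prove only that non-zero proper ideals exist, and that each of them meets every rank one subalgebra. By analogy with \cite{BS25}, one may ask whether all proper quotients at these levels have finite Gelfand--Kirillov dimension.

For Cartan matrices of twisted affine type we obtain simplicity only when $c\neq\pm1$, because the symmetry $\psi$ of \cite{La25} is constructed in untwisted types. Type $A_1^{(1)}$ needs a different statement altogether: with the presentation used here, all $h_{0,r}+h_{1,r}$ are central.

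\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls quantum affinizations and the anti-involution $\psi$. Section \ref{sec:shuffle} collects the facts that we need about commutators and shuffle maps. The vertical results are proved in Section \ref{sec:ideals}. In Section \ref{sec:hv} we combine them with $\psi$, derive the consequences above, and treat indefinite types.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

Let $\kk$ be any field containing $\Qbb(q)$, with $q$ an indeterminate. Throughout, $(a_{ij})_{i,j\in I}$ is an indecomposable generalized Cartan matrix of one of the following kinds:
\begin{itemize}
\item finite type,
\item affine type other than $A_1^{(1)}$ and $A_2^{(2)}$,
\item simply laced, meaning that $a_{ij}\in\{0,-1\}$ for $i\neq j$.
\end{itemize}
In each case $a_{ij}a_{ji}\leq3$ for $i\neq j$. Fix coprime positive integers $d_i$ such that the form $(\alpha_i,\alpha_j)=d_ia_{ij}$ on the root lattice $Q=\bigoplus\Zbb\alpha_i$ is symmetric. Let $Q_0$ be its radical, and choose a complement, so that $Q=Q_0\oplus Q_1$. For $\gamma=\sum\gamma_i\alpha_i$ in $Q^+=\bigoplus\Nbb\alpha_i$, put $\hgt\gamma=\sum\gamma_i$.

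We write $q_i=q^{d_i}$, $q_{ij}=q^{(\alpha_i,\alpha_j)}$, $[s]_i=(q_i^s-q_i^{-s})/(q_i-q_i^{-1})$ and $[u,v]_a=uv-avu$. All ideals are two-sided.

\subsection{Quantum affinizations}

Our conventions agree with \cite{La25}, and we include no degree generators.

\begin{defn}
The quantum affinization $U$ is the $\kk$-algebra generated by $x^\pm_{i,m}$, $h_{i,r}$, $k_i^{\pm1}$ and $C^{\pm1}$ ($i\in I$, $m\in\Zbb$, $r\in\Zbb\setminus\{0\}$). Here $C$ is central, the $k_i$ commute with each other and with all $h_{j,r}$, we have $k_ix^\pm_{j,m}k_i^{-1}=q_{ij}^{\pm1}x^\pm_{j,m}$, and
\begin{gather}
[h_{i,r},h_{j,s}]=\delta_{r+s,0}\frac{[ra_{ij}]_i}{r}\,\frac{C^r-C^{-r}}{q_j-q_j^{-1}},\qquad
[h_{i,r},x^\pm_{j,m}]=\pm\frac{[ra_{ij}]_i}{r}C^{\frac{r\mp|r|}{2}}x^\pm_{j,m+r},\label{eq:h}\\
[x^+_{i,m},x^-_{j,l}]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\big(C^{-l}\phi^+_{i,m+l}-C^{-m}\phi^-_{i,m+l}\big),\label{eq:pm}\\
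[x^\pm_{i,m+1},x^\pm_{j,l}]_{q_{ij}^{\pm1}}+[x^\pm_{j,l+1},x^\pm_{i,m}]_{q_{ij}^{\pm1}}=0,\label{eq:quad}\\
\sum_{\pi\in S_{a}}\sum_{s=0}^{a}(-1)^s\begin{bmatrix}a\\s\end{bmatrix}_i
x^\pm_{i,m_{\pi(1)}}\cdots x^\pm_{i,m_{\pi(s)}}x^\pm_{j,l}\,x^\pm_{i,m_{\pi(s+1)}}\cdots x^\pm_{i,m_{\pi(a)}}=0,\label{eq:serre}
\end{gather}
where $i\neq j$ and $a=1-a_{ij}$ in \eqref{eq:serre}, and
\[
\phi_i^\pm(y)=\sum_{s\in\Zbb}\phi^\pm_{i,s}y^{-s}=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}y^{\mp r}\Big).
\]
\end{defn}

In finite types, $U$ is the corresponding untwisted quantum affine algebra \cite{Be94,Da15}. Put $k_\mu=\prod k_i^{\mu_i}$ for $\mu\in Q$. Let $U^\pm$ be generated by the $x^\pm_{i,m}$, and $U^0$ by the remaining generators.

\begin{thm}[\cite{H05}]\label{thm:tri}
Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. The algebras $U^\pm$ are presented by \eqref{eq:quad} and \eqref{eq:serre}. The algebra $U^0$ has a basis of products of an element $C^ak_\mu$ and an ordered monomial in the $h_{i,r}$.
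\end{thm}

So $U$ is free over the central subalgebra $Z=\kk[C^{\pm1},k_\mu\mid\mu\in Q_0]$, with $1$ as part of a basis. For a character $\chi:Z\to\kk$, define the \emph{central quotient}
\[
U_\chi=U/(z-\chi(z)\mid z\in Z)\cong U^-\otimes U^0_\chi\otimes U^+,\qquad c=\chi(C).
\]
The \emph{standard basis} of $U^0_\chi$ consists of the products of some $k_\mu$ with $\mu\in Q_1$ and an ordered monomial in the $h_{i,r}$.

It is immediate from the relations that $U$ has a $\kk$-linear anti-involution
\[
\theta:\quad x^\pm_{i,m}\mapsto C^mx^\mp_{i,m},\qquad h_{i,r}\mapsto h_{i,r},\qquad k_i\mapsto k_i,\qquad C\mapsto C^{-1}.
\]

\subsubsection{Power sums}

\begin{lem}\label{lem:cartan}
The matrix $([ra_{ij}]_i)_{i,j\in I}$ is invertible for every $r\neq0$.
\end{lem}
\begin{proof}
After rescaling the rows, its entries are $q_{ij}^r-q_{ij}^{-r}$. For $i\neq j$ we have $|(\alpha_i,\alpha_j)|=\sqrt{a_{ij}a_{ji}d_id_j}<d_i+d_j$. Hence the diagonal term of the determinant has strictly larger degree in $q$ than any other term.
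\end{proof}

We may therefore define $p_{j,r}\in U^0_\chi$ by $h_{i,r}=c^{(r-|r|)/2}\sum_j\frac{[ra_{ij}]_i}{r}p_{j,r}$. Then \eqref{eq:h} gives
\begin{equation}\label{eq:p}
[p_{j,r},x^+_{i,m}]=\delta_{ij}x^+_{i,m+r},\qquad
[p_{j,r},x^-_{i,m}]=-\delta_{ij}c^{|r|}x^-_{i,m+r},\qquad
[p_{i,-1},\phi^+_{i,s}]=(1-c^2)\phi^+_{i,s-1},
\end{equation}
and $[p_{j,r},h_{i,s}]=0$ unless $r+s=0$.

For $\gamma\in Q^+$, let $\Lambda_\gamma$ be the ring of Laurent polynomials in variables $z_{j,a}$ ($j\in I$, $1\leq a\leq\gamma_j$) that are symmetric in the variables of each colour $j$. Given a monomial $x^+_{i_1,m_1}\cdots x^+_{i_n,m_n}$ of weight $\gamma$, attach a variable $z_a$ of colour $i_a$ to its $a$th factor, and let $z_a$ act by $m_a\mapsto m_a+1$. This defines an action of $\Lambda_\gamma$ on the weight $\gamma$ part of the free algebra.

The ring $\Lambda_\gamma$ is generated by the power sums $\sum_az_{j,a}^r$ with $r\neq0$, and these lift the operators $\ad p_{j,r}$. So the action descends to the weight space $U^+_\gamma$. In the same way $\Lambda_\beta$ acts on $U^-_{-\beta}$, where we call the variables $w_{j,b}$.

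\subsection{Quantum toroidal algebras}

Suppose that the Cartan matrix is the untwisted affine matrix of a simple Lie algebra $\mathfrak g$ of rank at least two. Then $U=\Utor$. Here $Q_0=\Zbb\delta$, where $\delta=\sum a_i\alpha_i$ and $a_0=1$. We write $U_{c,\kappa}$ for the central quotient with $C=c$ and $k_\delta=\kappa$.

\begin{thm}[{\cite[\S4]{La25}}]\label{thm:psi}
There is a $\Qbb(q)$-linear anti-involution $\psi$ of $\Utor$ which exchanges the horizontal and vertical quantum affine subalgebras, and satisfies $\psi(C)=k_\delta^{-1}$ and $\psi(k_\delta)=C^{-1}$.
\end{thm}

We extend $\psi$ linearly to $\kk$. Its existence goes back to Miki \cite{M99} in type $A$, and to \cite{La24} in simply laced types.

\section{Commutators and shuffle maps}\label{sec:shuffle}

This section is auxiliary. Its constructions originate with Feigin--Odesskii and Enriquez \cite{E00,E03}, and we put them in the form needed later.

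\subsection{Skew derivations}

For $i\in I$ and $\gamma\in Q^+$, define elements of $\Lambda_\gamma[y]$ by
\[
\As_i=\prod_{j,a}(y-q_{ij}z_{j,a}),\qquad \Bs_i=\prod_{j,a}(q_{ij}y-z_{j,a}).
\]
For $v=\sum_sv_sy^s\in U_\chi[y^{\pm1}]$, put $\Ls_i(v)=\sum_sx^+_{i,s}v_s$ and $\Rs_i(v)=\sum_sv_sx^+_{i,s}$. Using \eqref{eq:quad} to move $x^+_i$ past one factor at a time, we find that
\begin{equation}\label{eq:ore}
\Ls_i(y^m\As_iE)=\Rs_i(y^m\Bs_iE)\qquad(E\in U^+_\gamma,\ m\in\Zbb).
\end{equation}
Exponentiating \eqref{eq:h} gives
\begin{equation}\label{eq:exch}
E\,\phi_i^+(y)=\phi_i^+(y)\,\frac{\As_i}{\Bs_i}E,\qquad
E\,\phi_i^-(cy)=\phi_i^-(cy)\,\frac{\As_i}{\Bs_i}E,
\end{equation}
where the ratio is expanded in powers of $y^{-1}$ and $y$ respectively.

\begin{lem}
There are linear maps $\partial_i^\pm:U^+_\gamma\to U^+_{\gamma-\alpha_i}((y^{\mp1}))$, independent of $\chi$, such that
\begin{equation}\label{eq:partial}
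\partial_i^\pm(x^+_{i_1,m_1}\cdots x^+_{i_n,m_n})=\sum_{b:\,i_b=i}y^{m_b}\prod_{a<b}\frac{y-q_{ii_a}z_a}{q_{ii_a}y-z_a}\cdot x^+_{i_1,m_1}\cdots\widehat{x^+_{i_b,m_b}}\cdots x^+_{i_n,m_n}.
\end{equation}
In $U_\chi$ they satisfy
\begin{equation}\label{eq:comm}
(q_i-q_i^{-1})\sum_l[E,x^-_{i,l}]\,y^{-l}=\phi_i^+(cy)\,\partial_i^+E(cy)-\phi_i^-(y)\,\partial_i^-E(y/c).
\end{equation}
\end{lem}
\begin{proof}
For a monomial $E$, equation \eqref{eq:comm} follows from \eqref{eq:pm}, the Leibniz rule and \eqref{eq:exch}. The elements $k_i$ and $k_i^{-1}$ are non-zero multiples of distinct standard basis vectors. Taking their coefficients in \eqref{eq:comm} recovers $\partial_i^\pm E$, so these series depend only on the image of $E$ in $U^+$.
\end{proof}

Fix colours $j_1,\dots,j_n$ with $\sum\alpha_{j_s}=\gamma$, and relabel the variables of $\Lambda_\gamma$ as $y_1,\dots,y_n$, with $y_s$ of colour $j_s$. Let $\zeta_{ij}(y,z)=(q_{ij}y-z)/(y-z)$. The \emph{shuffle map} is
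\[
\Upsilon(x^+_{i_1,m_1}\cdots x^+_{i_n,m_n})=\sum_\sigma\prod_ay_{\sigma(a)}^{m_a}\prod_{a<b}\zeta_{i_ai_b}(y_{\sigma(a)},y_{\sigma(b)})\in\Frac\Lambda_\gamma,
\]
where $\sigma$ runs over the permutations with $j_{\sigma(a)}=i_a$ for all $a$.

The fraction in \eqref{eq:partial} equals $\zeta_{i_ai}(z_a,y)/\zeta_{ii_a}(y,z_a)$. So iterating \eqref{eq:partial} shows that, for any choice of signs,
\begin{equation}\label{eq:iter}
\partial^{\pm}_{j_n}(y_n)\cdots\partial^{\pm}_{j_1}(y_1)E\quad\text{is an iterated Laurent expansion of}\quad\frac{\Upsilon(E)}{\prod_{s<t}\zeta_{j_sj_t}(y_s,y_t)}.
\end{equation}
In particular $\Upsilon$ is well-defined on $U^+_\gamma$. It is clearly $\Lambda_\gamma$-linear.

\begin{thm}\label{thm:inj}
The map $\Upsilon$ is injective on every $U^+_\gamma$.
\end{thm}

For simply laced matrices this is a theorem of Negu\c{t} \cite[\S1]{Ne22}, valid over any field of characteristic zero when $q$ is not a root of unity. (His $\zeta_{ij}$ differs from ours by a constant factor.) The finite types are treated in \cite{E03}. Since we also need the non-simply laced affine types, Section \ref{sec:inj} gives a short proof in all finite and affine types.

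\begin{cor}\label{cor:tools}
\begin{enumerate}
\item $U^-_{-\beta}\otimes U^+_\gamma$ is torsion-free over $\Lambda_\beta\otimes\Lambda_\gamma$.
\item If $\gamma_i>0$ then $\partial_i^+$ is injective on $U^+_\gamma$.
\item There are maps $D_i^\pm:U^-_{-\beta}\to U^-_{\alpha_i-\beta}((y^{\mp1}))$, with $D_i^+$ injective if $\beta_i>0$, such that in $U_\chi$
\[
\sum_m[x^+_{i,m},F]\,y^{-m}=D_i^+F(y)\,\phi_i^+(y)-D_i^-F(y)\,\phi_i^-(cy).
\]
\item If $v\in U^+_\gamma[y^{\pm1}]$ is non-zero then $\Ls_i(y^mv)\neq0$ for $m\gg0$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:inj} embeds the module $U^+_\gamma$ into $\Frac\Lambda_\gamma$, and applying $\theta$ does the same for $U^-_{-\beta}$. The tensor product of the two fraction fields is a domain, which proves (1). For (2), take $j_1=i$ in \eqref{eq:iter}. Part (3) is the image under $\theta$ of \eqref{eq:comm} and (2). Finally, \eqref{eq:partial} shows that $\partial_i^+\Ls_i(y^mv)-y^mv$ has degree in $y$ bounded above independently of $m$. This gives (4).
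\end{proof}

\subsection{Proof of Theorem \ref{thm:inj}}\label{sec:inj}

We adapt the classical $\mathfrak{sl}_2$ argument that constrains the weight of a minimal relation; compare \cite{K90,Lu93}. Assume that the type is finite or affine, and work in some $U_\chi$ with $c=1$. Fix $i$ and $m$, and let $L$ and $R$ denote left and right multiplication by $e=x^+_{i,m}$.

\begin{lem}\label{lem:LR}
Every element of $U^+$ is annihilated by a product of operators of the form $L-aR$ with $a\in\kk$.
\end{lem}
\begin{proof}
These operators commute, so the elements with this property form a subspace $O$. If $(L-aR)u\in O$ then $u\in O$. The identity
\[
(L-abR)(uv)=\big((L-aR)u\big)v+a\,u\big((L-bR)v\big)
\]
shows that $O$ is closed under products, by induction on the total number of operators needed for $u$ and $v$.

It contains $1$ and $e$. It contains $x^+_{j,l}$ for $j\neq i$, by \eqref{eq:serre} with all $m_s=m$ and the $q$-binomial theorem. For the remaining generators, \eqref{eq:quad} gives
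\[
[x^+_{i,l},e]_{q_i^2}=-[x^+_{i,m+1},x^+_{i,l-1}]_{q_i^2}\quad(l>m),\qquad
[e,x^+_{i,l}]_{q_i^2}=-[x^+_{i,l+1},x^+_{i,m-1}]_{q_i^2}\quad(l<m).
\]
Both sides vanish when $|l-m|=1$, and induction on $|l-m|$ puts every $x^+_{i,l}$ in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Suppose that $E\in U^+_\gamma$ is non-zero with $\Upsilon(E)=0$, and that $\hgt\gamma>0$ is minimal. By \eqref{eq:iter} the coefficients of all $\partial_j^\pm E$ lie in $\ker\Upsilon$, so they vanish. Hence $E$ commutes with every $x^-_{j,l}$ by \eqref{eq:comm}.

Let $f=x^-_{i,-m}$ and $n=(\gamma,\alpha_i)/d_i$. Define $E_0=E$ and $E_{s+1}=(L-q_i^{n+2s}R)E_s$. Since $[e,f]=(k_i-k_i^{-1})/(q_i-q_i^{-1})$, induction on $s\geq1$ gives
\begin{equation}\label{eq:sl2}
[E_s,f]=\frac{(q_i^{2(n+s-1)}-1)(1+q_i^2+\dots+q_i^{2s-2})}{q_i-q_i^{-1}}\,k_i^{-1}E_{s-1}.
\end{equation}
Lemma \ref{lem:LR} provides a non-zero form in $L$ and $R$, of some degree $N$, which kills $E$. Expanding it in the basis $R^{N-s}\prod_{t<s}(L-q_i^{n+2t}R)$ yields a non-trivial relation $\sum_sb_sE_se^{N-s}=0$.

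For $u\in U^+$ let $\partial u$ be the coefficient of $k_i$ in $[u,f]\in U^0_\chi\otimes U^+$. By \eqref{eq:sl2} we have $\partial E_s=0$, and $\partial(E_se^t)$ is a non-zero scalar times $E_se^{t-1}$ for $t>0$. Take the least $s$ with $b_s\neq0$ and apply $\partial^{N-s}$ to the relation. This shows that $E_s=0$.

Now let $s\geq1$ be minimal with $E_s=0$. Then \eqref{eq:sl2} forces $s=1-n$. Thus $(\gamma,\alpha_i)\leq0$, and in the case of equality $[x^+_{i,m},E]=E_1=0$. This holds for all $i$ and $m$.

In finite types we get $(\gamma,\gamma)\leq0$, a contradiction. In affine types $(\gamma,\delta)=0$ forces every $(\gamma,\alpha_i)$ to vanish. So $E$ commutes with all $x^\pm_{i,m}$ and $k_i$, and hence with all $h_{i,r}$ and $p_{j,r}$. Therefore every power sum annihilates $E$. If $\gamma_j>0$, the unit $\prod_az_{j,a}$ of $\Lambda_\gamma$ is a polynomial without constant term in the power sums. So $E=0$, a contradiction.
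\end{proof}

\section{Ideals of quantum affinizations}\label{sec:ideals}

\subsection{Main results}

Throughout this section $\af$ is a non-zero ideal of a central quotient $U_\chi$. Our first result holds for every $\chi$.

\begin{thm}\label{thm:rankone}
For each $j\in I$ there exists $N\geq0$ such that $\af\cap U^+_{N\alpha_j}\neq0$.
\end{thm}

Its proof takes three steps.
\begin{enumerate}
\item Isolate a single component of an element of $\af$ in the triangular decomposition (Lemma \ref{lem:sep}).
\item Use \eqref{eq:ore} to simplify its $U^-$ and $U^0_\chi$ parts, while allowing its $U^+$ part to grow (Lemmas \ref{lem:theta} and \ref{lem:remove}).
\item Move the resulting element of $U^+$ along the Dynkin diagram to the vertex $j$.
\end{enumerate}
When the Heisenberg generators do not commute, we can go on to shrink the $U^+$ part.

\begin{thm}\label{thm:vertical}
If $c^2\neq1$ then $U_\chi$ is simple.
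\end{thm}

Note that $c$ is allowed to be a root of unity. The theorems are proved in Sections \ref{sec:rankone} and \ref{sec:vertical}.

\subsection{Separating components}

Write $U_{\beta,\gamma}=U^-_{-\beta}\otimes U^0_\chi\otimes U^+_\gamma$, so that $U_\chi=\bigoplus U_{\beta,\gamma}$. An element of a single summand is called \emph{pure}. The domain $\Lambda_{\beta,\gamma}=\Lambda_\beta\otimes\Lambda_\gamma$ acts on the outer factors of $U_{\beta,\gamma}$, without torsion by Corollary \ref{cor:tools}(1).

\begin{lem}\label{lem:sep}
Let $u=\sum u_{\beta',\gamma'}\in\af$, and let $u_{\beta,\gamma}$ be a non-zero component with $\hgt(\beta+\gamma)$ maximal. For any $f_1,\dots,f_n\in\Lambda_{\beta,\gamma}$ there is a non-zero $g\in\Lambda_{\beta,\gamma}$ such that all $gf_su_{\beta,\gamma}$ lie in $\af$.
\end{lem}
\begin{proof}
Choose $N$ so that $u$ involves only those $h_{i,r}$ with $|r|\leq N$. Consider the polynomial ring $S=\kk[T_{j,r}\mid j\in I,\ r>N]$ and the homomorphisms
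\[
\rho_{\beta',\gamma'}:S\to\Lambda_{\beta',\gamma'},\qquad T_{j,r}\mapsto\pi_{j,r}=\sum_az_{j,a}^r-\sum_b(cw_{j,b})^r.
\]
For $r>N$, the element $p_{j,r}$ commutes with the middle factors of $u$. So by \eqref{eq:p}, $\ad p_{j,r}$ multiplies each component by $\pi_{j,r}$ and leaves the middle factors unchanged. Iterating, we obtain
\begin{equation}\label{eq:S}
\sum_{\beta',\gamma'}\rho_{\beta',\gamma'}(P)\,u_{\beta',\gamma'}\in\af\qquad\text{for all }P\in S.
\end{equation}

\emph{Claim.} The fraction field $K$ of the image of $\rho_{\beta',\gamma'}$ is $\Frac\Lambda_{\beta',\gamma'}$, and $\ker\rho_{\beta',\gamma'}$ determines $(\beta',\gamma')$.

Fix $j$, and define $\pi_{j,r}$ by the same formula for all $r\geq0$. We use that a power series over $K$ which is rational over an extension field is rational over $K$. Thus $\sum_{r>N}\pi_{j,r}t^r\in K(t)$. Removing its polynomial part leaves
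\[
\sum_a\frac1{1-z_{j,a}t}-\sum_b\frac1{1-cw_{j,b}t}=\sum_{r\geq0}\pi_{j,r}t^r,
\]
so all $\pi_{j,r}$ lie in $K$. It follows that
\[
\frac{\prod_a(1-z_{j,a}t)}{\prod_b(1-cw_{j,b}t)}=\exp\Big(-\sum_{r>0}\frac{\pi_{j,r}t^r}{r}\Big)\in K(t).
\]
This fraction is in lowest terms, so its numerator and denominator lie in $K[t]$. Their coefficients, for all $j$, generate $\Frac\Lambda_{\beta',\gamma'}$. Their degrees $\gamma'_j$ and $\beta'_j$ have been recovered from $S/\ker\rho_{\beta',\gamma'}$ and the classes of the $T_{j,r}$. This proves the claim.

Put $\rho=\rho_{\beta,\gamma}$, and let $\rho'$ correspond to another non-zero component of $u$. The kernels are distinct prime ideals. The transcendence degree of $\rho(S)$ is $\hgt(\beta+\gamma)$, which is at least that of $\rho'(S)$. A proper prime quotient of a domain of finite transcendence degree has smaller transcendence degree, so $\ker\rho'\not\subset\ker\rho$.

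Hence some $P_0\notin\ker\rho$ lies in all of the other kernels. By the claim we can write $f_s=\rho(P_s)/\rho(P)$ with a common denominator. Take $g=\rho(P_0P)$ and apply \eqref{eq:S} to $P_0P_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rankone}}\label{sec:rankone}

Define algebra homomorphisms $\tau_i:U^0_\chi\to U^0_\chi[y^{\pm1}]$ by
\[
\tau_i(k_\mu)=q^{-(\alpha_i,\mu)}k_\mu,\qquad\tau_i(p_{j,r})=p_{j,r}-\delta_{ij}y^r.
\]
Then $x^+_{i,m}H=\Rs_i(y^m\tau_i(H))$ for all $H\in U^0_\chi$. We let $\tau_i$ act on $U_{\beta,\gamma}$ through the middle factor.

Expand the middle factors of a non-zero pure element $u$ in the standard basis. Let $d$ be the largest number of factors $h_{i,r}$ in a basis vector that occurs. Let $\nu$ be the number of $\mu\in Q_1$ for which $k_\mu$ occurs together with $d$ such factors. The \emph{size} of $u$ is $(d,\nu)$, and sizes are ordered lexicographically. Multiplication by a non-zero element of $\Lambda_{\beta,\gamma}$ does not change which basis vectors occur.

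Call $u$ \emph{normalised} if $\mu=0$ is among the $\nu$ weights above. Left multiplication by a suitable $k_{-\mu}$ normalises $u$ without changing its size.

\begin{lem}\label{lem:theta}
Let $u\in\af\cap U_{\beta,\gamma}$ be non-zero and normalised, and let $i\in I$. There are elements $\Theta'_m\in U_{\beta-\alpha_i,\gamma}$ and $\Theta''_m\in U_{\beta,\gamma+\alpha_i}$ with $\Theta'_m+\Theta''_m\in\af$ for all $m\in\Zbb$, such that:
\begin{enumerate}
\item if $\beta_i>0$ then some $\Theta'_m$ is non-zero, and if $\beta_i=0$ they all vanish;
\item only standard basis vectors occurring in $(\tau_i-1)u$ occur in $\Theta''_m$, and $\Theta''_m$ is zero or has smaller size than $u$;
\item if $(\tau_i-1)u\neq0$ then $\Theta''_m\neq0$ for $m\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:sep}, after replacing $u$ with some $gu$ we may assume that all coefficients of $\As_iu$ and $\Bs_iu$ lie in $\af$. Here $\As_i$ and $\Bs_i$ act on the factor $U^+_\gamma$. Then
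\[
\Theta_m=\Ls_i(y^m\As_iu)-\Rs_i(y^m\Bs_iu)\in\af.
\]
Write $u=\sum FHE$ and $\As_i=\sum_s\As_{i,s}y^s$. In the first term, move $x^+_i$ to the right past $F$ and $H$. In the second term, apply \eqref{eq:ore}. We get $\Theta_m=\Theta'_m+\Theta''_m$, where
\[
\Theta'_m=\sum\sum_s[x^+_{i,m+s},F]\,H\,(\As_{i,s}E),\qquad
\Theta''_m=(1\otimes1\otimes\Ls_i)\big(y^m\As_i(\tau_i-1)u\big).
\]

Modulo terms with fewer factors $h_{j,r}$, the map $\tau_i$ multiplies a basis vector involving $k_\mu$ by $q^{-(\alpha_i,\mu)}$. So $\tau_i-1$ removes the top terms with $\mu=0$ and creates no new top terms. This proves (2). Since $\As_i$ is monic in $y$, part (3) follows from Corollary \ref{cor:tools}(4).

For (1), the case $\beta_i=0$ is clear. Otherwise put $P^\pm(y)=(D_i^\pm\otimes1\otimes\As_i)u$, which is a Laurent series in $y^{\mp1}$. By Corollary \ref{cor:tools}(3) we have $P^+\neq0$ and
\[
\sum_m\Theta'_my^{-m}=\phi_i^+(y)P^+(y)-\phi_i^-(cy)P^-(y),
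\]
where $\phi_i^\pm$ multiply the middle factor on the left. Let $P_ey^e$ be the highest term of $P^+$, and consider the coefficient of $y^{e-r}$ for $r\gg0$. The second product contributes nothing. The middle factors of $P^+$ are those of $u$, so they do not involve $h_{i,r}$. Hence the first product contributes $(q_i-q_i^{-1})k_ih_{i,r}P_e$ plus terms free of $h_{i,r}$, which is non-zero.
\end{proof}

Let $\Hc_i\subset U^0_\chi$ be the subalgebra generated by $k_i^{\pm1}$ and all $h_{i,r}$.

\begin{lem}\label{lem:remove}
Let $(\Hc,J)$ be either $(U^0_\chi,I)$, or $(\Hc_i,\{j\})$ with $a_{ij}\neq0$. If $\af$ meets $\Hc\otimes U^+_\gamma$ non-trivially, then $\af\cap U^+_{\gamma+\gamma'}\neq0$ for some $\gamma'\in\sum_{j\in J}\Nbb\alpha_j$.
\end{lem}
\begin{proof}
The maps $\tau_j$ send $\Hc$ into $\Hc[y^{\pm1}]$. We first check that any $H\in\Hc$ fixed by all $\tau_j$ with $j\in J$ is a scalar. The part of $H$ involving a given $k_\mu$ is itself fixed. If it is non-zero, its top degree terms show that $(\alpha_j,\mu)=0$ for all $j\in J$, and so $\mu=0$.

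Suppose then that $H$ has degree $d\geq1$ in the Heisenberg generators, with top part $H_d$. The degree $d-1$ part of $(\tau_j-1)H$ is $-\sum_ry^r\,\partial H_d/\partial p_{j,r}$. In the first case, its vanishing for all $j$ makes $H_d$ constant. In the second case, $\partial H_d/\partial p_{j,r}$ is a non-zero scalar times $\partial H_d/\partial h_{i,r}$, and we reach the same contradiction.

Now choose a non-zero $u\in\af\cap(\Hc\otimes U^+_{\gamma+\gamma'})$ of least size, with $\gamma'$ allowed to vary. Normalise it using an element $k_{-\mu}\in\Hc$. If $(\tau_j-1)u\neq0$ for some $j\in J$, then Lemma \ref{lem:theta} produces a non-zero element of $\af\cap(\Hc\otimes U^+_{\gamma+\gamma'+\alpha_j})$ of smaller size. So $u$ is fixed by these $\tau_j$, and therefore lies in $U^+_{\gamma+\gamma'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
By Lemma \ref{lem:sep} the ideal $\af$ contains non-zero pure elements. Choose a normalised one $u\in U_{\beta,\gamma}$ which minimises first $\hgt\beta$ and then the size.

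Suppose that some $\beta_i>0$. Apply Lemma \ref{lem:theta}, and pick $m$ with $\Theta'_m\neq0$. If $\Theta''_m=0$, then $\Theta'_m\in\af$ contradicts the minimality of $\hgt\beta$. If $\Theta''_m\neq0$, then Lemma \ref{lem:sep} puts a non-zero multiple $g\Theta''_m$ in $\af$, which contradicts the minimality of the size. So $\beta=0$. The first case of Lemma \ref{lem:remove} now gives a non-zero $E\in\af\cap U^+_\gamma$ for some new $\gamma$.

Fix the vertex $j$, and suppose that $\gamma\notin\Nbb\alpha_j$. Among the vertices $i$ with $\gamma_i>0$, pick one furthest from $j$ in the Dynkin diagram. Let $i'$ be a neighbour of $i$ that is closer to $j$. By \eqref{eq:comm} and Corollary \ref{cor:tools}(2), some $[E,x^-_{i,l}]$ is a non-zero element of $\Hc_i\otimes U^+_{\gamma-\alpha_i}$. The second case of Lemma \ref{lem:remove} shows that $\af\cap U^+_{\gamma-\alpha_i+N\alpha_{i'}}\neq0$ for some $N\geq0$.

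Record the total multiplicity in $\gamma$ of the simple roots at each distance from $j$, starting from the greatest distance. Our step decreases this sequence lexicographically. So after finitely many steps we reach $\gamma\in\Nbb\alpha_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vertical}}\label{sec:vertical}

By Theorem \ref{thm:rankone} we can choose a non-zero $E\in\af\cap U^+_\gamma$ with $\hgt\gamma$ minimal. Suppose that $\gamma_i>0$. For $l\gg0$ only the first term of \eqref{eq:comm} contributes to $[E,x^-_{i,l}]$. Since $\partial_i^+E\neq0$, the ideal contains an element
\[
u=\sum_{s=0}^{M}\phi^+_{i,s}E_s,\qquad E_s\in U^+_{\gamma-\alpha_i},\quad E_M\neq0.
\]
Choose such a $u$ with $M$ minimal.

Let $\pi=\sum_az_{i,a}^{-1}\in\Lambda_{\gamma-\alpha_i}$. Lemma \ref{lem:sep} provides $g\neq0$ with $gu$ and $g\pi u$ in $\af$. By \eqref{eq:p},
\[
[p_{i,-1},gu]-g\pi u=(1-c^2)\sum_{s=1}^M\phi^+_{i,s-1}\,gE_s\in\af.
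\]
As $c^2\neq1$ and $gE_M\neq0$, minimality forces $M=0$. But then $E_0=k_i^{-1}u\in\af$, contrary to the choice of $\gamma$. Hence $\gamma=0$ and $1\in\af$. \hfill$\square$

\section{Horizontal--vertical symmetry and simplicity}\label{sec:hv}

\subsection{Main results}

\begin{thm}\label{thm:toroidal}
In every untwisted type other than $A_1^{(1)}$, the quotient $U_{c,\kappa}$ of $\Utor$ is simple if and only if $(c,\kappa)\notin\{\pm1\}^2$.
\end{thm}
\begin{proof}
If $c^2\neq1$, apply Theorem \ref{thm:vertical}. By Theorem \ref{thm:psi}, the map $\psi$ sends the ideal $(C-c,\,k_\delta-\kappa)$ onto $(C-\kappa^{-1},\,k_\delta-c^{-1})$. It therefore induces an anti-isomorphism
\[
U_{c,\kappa}\longrightarrow U_{\kappa^{-1},c^{-1}}.
\]
If $\kappa^2\neq1$ the target is simple by Theorem \ref{thm:vertical}, and hence so is the source.

If $c^2=\kappa^2=1$, send all $x^\pm_{i,m}$ and $h_{i,r}$ to zero, $k_0$ to $\kappa$, and the other $k_i$ to $1$. This defines a one dimensional representation of $U_{c,\kappa}$, whose kernel is a non-zero proper ideal.
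\end{proof}

Let $\mathfrak m$ be the ideal of $U$ generated by all $x^\pm_{i,m}$. From \eqref{eq:pm} we see that
\begin{equation}\label{eq:signs}
U/\mathfrak m\cong\kk[C,k_i\mid i\in I]\,/\,(C^2-1,\ k_i^2-1)\cong\kk^{2^{|I|+1}}.
\end{equation}

\begin{thm}\label{thm:indefinite}
Suppose that the Cartan matrix is simply laced and of indefinite type. Then every non-zero ideal of $U_\chi$ contains the image of $\mathfrak m$.
\end{thm}

The proof, which applies Theorem \ref{thm:toroidal} to an affine subdiagram, is given in Section \ref{sec:indefinite}.

\subsection{Direct consequences}

\subsubsection{Centres and prime ideals}

All of our results hold over any field containing $\Qbb(q)$. For a prime $\pf\subset Z$ with residue field $\kk(\pf)$, they therefore apply to $U\otimes_Z\kk(\pf)$, which is a central quotient of the quantum affinization over $\kk(\pf)$.

\begin{cor}
In all of the types considered, the centre of $U$ is $Z$.
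\end{cor}
\begin{proof}
Let $F=\Frac Z$. By Theorem \ref{thm:vertical}, the algebra $U\otimes_ZF$ is simple and stays simple under every extension of $F$. Its centre is then a field $F'$ for which $F'\otimes_FF'$ is also a field, so $F'=F$. Since $1$ is part of a $Z$-basis of $U$, the result follows.
\end{proof}

\begin{cor}
\begin{itemize}
\item Let $\pf$ be a prime of the centre of $\Utor$ other than the four ideals $(C\pm1,\,k_\delta\pm1)$. Then $\pf U$ is the unique prime ideal of $\Utor$ lying over $\pf$.
\item In simply laced indefinite types, the prime ideals of $U$ are the $\pf U$ for all primes $\pf\subset Z$, together with the kernels of the $2^{|I|+1}$ characters of \eqref{eq:signs}.
\end{itemize}
\end{cor}
\begin{proof}
The algebra $U/\pf U$ is free over $Z/\pf$. So the primes of $U$ lying over $\pf$ correspond to the primes of its central localisation $U\otimes_Z\kk(\pf)$. In the first case this localisation is simple by Theorem \ref{thm:toroidal}.

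In the second case, every non-zero prime of the localisation contains the image of $\mathfrak m$ by Theorem \ref{thm:indefinite}, and so comes from \eqref{eq:signs}. Its zero ideal is prime, because a product of two non-zero ideals contains $(x^+_{i,0})^2$. This element is non-zero, as its image under $\Upsilon$ is $1+q_i^2$.
\end{proof}

\subsubsection{Faithful representations}

\begin{cor}\label{cor:ann}
Let $V$ be a non-zero $\Utor$-module on which $(C,k_\delta)$ acts by scalars $(c,\kappa)\notin\{\pm1\}^2$. Then the annihilator of $V$ is $(C-c,\,k_\delta-\kappa)$.
\end{cor}

This is immediate from Theorem \ref{thm:toroidal}. It applies to the vertex representations of \cite{Sa98}, on which $C$ acts by a non-trivial power of $q$. It also applies to the irreducible type $1$ module in $\Oaff$ with Drinfeld polynomials $(P_i)_{i\in I}$, unless all $P_i=1$. Indeed, there $C=1$ and $k_\delta=q^\ell$ with $\ell=\sum a_id_i\deg P_i>0$.

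\begin{rmk}
The algebra $\Utor/(C-1)$ is free over $\kk[k_\delta^{\pm1}]$, and infinitely many values of $\ell$ occur. So the type $1$ modules in $\Oaff$ together form a faithful family for this algebra.
\end{rmk}

\subsubsection{Quiver varieties}

Now take $\kk=\Qbb(q)$ and a simply laced Cartan matrix. For each framing $\mathbf w\in\Nbb^I$, Nakajima \cite[Thm.~9.4.1]{Na01} constructs a homomorphism from the quantum loop algebra to a convolution algebra in the equivariant $K$-theory of quiver varieties, tensored with $\Qbb(q)$. Let $\Phi_{\mathbf w}$ be the resulting homomorphism from $U$. It sends $C$ to $1$, and $k_i$ acts on the component with dimension vector $\mathbf v$ by $q^{w_i-\sum_ja_{ij}v_j}$.

\begin{cor}
If the Cartan matrix is not of finite type and $\mathbf w\neq0$, then $\ker\Phi_{\mathbf w}$ is generated by $C-1$ and the elements $k_\mu-q^{\sum\mu_iw_i}$ for $\mu\in Q_0$.
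\end{cor}
\begin{proof}
These elements lie in the kernel, so $\Phi_{\mathbf w}$ factors through a central quotient. In affine types $\kappa=q^{\sum a_iw_i}\neq\pm1$, and Theorem \ref{thm:toroidal} applies. In indefinite types, some $k_i^2$ differs from $1$ on the component $\mathbf v=0$. So $\mathfrak m\not\subset\ker\Phi_{\mathbf w}$ by \eqref{eq:signs}, and Theorem \ref{thm:indefinite} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indefinite}}\label{sec:indefinite}

A minimal full subgraph that is not of finite type is an affine diagram $A_n^{(1)}$ ($n\geq2$), $D_n^{(1)}$ or $E_n^{(1)}$. Let $J\subsetneq I$ be such a subdiagram, with null root $\delta$. Let $U^J$ be the quantum toroidal algebra of type $J$ modulo $C-c$, and let $\mathcal Q$ be its image in $U_\chi/\af$, where $\af\neq0$. By Theorem \ref{thm:rankone}, applied to a vertex of $J$, some non-zero element $E$ of the positive half of $U^J$ vanishes in $\mathcal Q$.

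Let $\pf$ be a prime of $\kk[k_\delta^{\pm1}]$ other than $(k_\delta\pm1)$. The algebra $U^J\otimes_{\kk[k_\delta^{\pm1}]}\kk(\pf)$ is simple by Theorem \ref{thm:toroidal}, and $E$ is non-zero in it by Theorem \ref{thm:tri}. Hence
\[
\mathcal Q\otimes_{\kk[k_\delta^{\pm1}]}\kk(\pf)=0.
\]
Taking $\pf=0$ shows that $k_\delta$ satisfies a non-zero polynomial in $\mathcal Q$. The other primes show that every irreducible polynomial in $k_\delta$, apart from $k_\delta\pm1$, is invertible in $\mathcal Q$. So $(k_\delta^2-1)^N\in\af$ for some $N$.

Now suppose that $(k_\mu^2-1)^N\in\af$ for some $\mu\in Q$, and that $(\mu,\alpha_j)\neq0$. In $U_\chi/\af$ we have
\[
0=(k_\mu^2-1)^Nx^\pm_{j,m}=x^\pm_{j,m}\big(q^{\pm2(\mu,\alpha_j)}k_\mu^2-1\big)^N.
\]
The last factor is invertible because $k_\mu^2$ is unipotent. Thus all $x^\pm_{j,m}$ lie in $\af$, and then $k_j^2-1\in\af$ by \eqref{eq:pm}.

Apply this first with $\mu=\delta$ and a vertex $j\notin J$ adjacent to $J$. Then apply it with $\mu=\alpha_j$ to the neighbours of $j$, and continue. Since the diagram is connected, $\af$ contains every $x^\pm_{i,m}$. \hfill$\square$

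\end{document}
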